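\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\brk}{\underline{\mathbf{rk}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tskew}{T_{\mathrm{skewcw},2}}
\newcommand{\TLeit}{T_{\mathrm{Leit},5}}

\title{Three border rank lower bounds from commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using border apolarity and computer calculations, Ma\'ndziuk determined the border ranks of three tensors: a Sch\"onhage triple sum, the direct sum of two skew-symmetric Coppersmith--Winograd tensors, and the Kronecker product of Leitner's tensor with the $W$-tensor. We prove all three results by hand, starting from Strassen's commuting extensions. No Hilbert schemes and no enumeration of Borel-fixed ideals are needed. Two of the proofs give more general statements. In particular, the direct sum of any two $3\times3\times3$ tensors of border rank five has border rank ten.
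\end{abstract}

\maketitle

\section{Introduction}

This paper gives simpler proofs of the three main theorems of \cite{Man26}. Each of them determines the border rank $\brk(T)$ of an explicit complex tensor $T$, that is, the least $r$ such that $T$ is a limit of sums of $r$ rank one tensors. The upper bounds follow at once from known results. The lower bounds are out of reach of both Koszul flattenings and weak border apolarity \cite[Section~5]{Man26}.

The proofs in \cite{Man26}, which are the only earlier ones we know, rest on the border apolarity theorem of Buczy\'nska and Buczy\'nski \cite{BB21}. Following Conner, Harper and Landsberg \cite{CHL23}, one lists the Borel-fixed candidate ideals in low degrees. One then shows that no candidate extends to a limit of ideals of points. The three lists have $12$, $51$ and $16$ entries. In each case a computer is used both to produce the list and to eliminate its entries. The proofs below work directly with an approximating sequence of tensors, and all their calculations are on the page.

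\subsection{Results}

Let $M_{\langle k,l,m\rangle}\in\CC^{kl}\otimes\CC^{lm}\otimes\CC^{km}$ be the matrix multiplication tensor. For $m=4$ the tensor in our first theorem is one of the triple sums of Sch\"onhage \cite[Section~8]{Sch81}, and the statement is \cite[Theorem~1.1]{Man26}.

\begin{theorem}[Theorem~\ref{thm:scho}]
For every $m\ge1$,
\[
\brk(M_{\langle1,1,m\rangle}\oplus M_{\langle2,2,1\rangle}\oplus M_{\langle2,2,1\rangle})=m+8.
\]
\end{theorem}

Let $\Tskew$ be a nonzero element of $\Lambda^3\CC^3\subseteq(\CC^3)^{\otimes3}$. See \cite{CGLV22} for its role in the laser method. The second sentence of the next theorem is \cite[Theorem~1.2]{Man26}.

\begin{theorem}[Theorem~\ref{thm:skew}]
If $T_1,T_2\in(\CC^3)^{\otimes3}$ have border rank $5$, then $\brk(T_1\oplus T_2)=10$. In particular, $\brk(\Tskew\oplus\Tskew)=10$.
\end{theorem}

Finally, let $W=a_1\otimes b_1\otimes c_2+a_1\otimes b_2\otimes c_1+a_2\otimes b_1\otimes c_1$, and let
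\begin{align*}
\TLeit={}&a_1\otimes\sum_{i=1}^5b_i\otimes c_i+a_2\otimes(b_1\otimes c_3+b_3\otimes c_5)\\
&+a_3\otimes b_1\otimes c_4+a_4\otimes b_2\otimes c_4+a_5\otimes b_2\otimes c_5
\end{align*}
be the tensor of Leitner \cite{Lei16}. Their Kronecker product is the subject of \cite[Theorem~1.3]{Man26}.

\begin{theorem}[Theorem~\ref{thm:leit}]
$\brk(\TLeit\boxtimes W)=12$.
\end{theorem}

\subsection{Overview of the method}

Strassen \cite{Str83} observed that the $n\times n$ slices $X(a)$ of a tensor of rank $r$, once normalized, are the upper left blocks of commuting diagonalizable $r\times r$ matrices. Koiran \cite{Koi20} develops this point of view. If $U(a)$ and $V(a)$ are the off-diagonal blocks, then
\[
[X(a'),X(a)]=U(a)V(a')-U(a')V(a).
\]
Strassen's inequality retains only the rank of the right hand side. We keep the identity itself. The difficulty is that $U$ and $V$ may be unbounded along an approximating sequence. We therefore take limits of subspaces and of rescaled polynomials built from them.

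\subsection{Description of the obstructions used in this paper}

For the triple sum, the maximal minors of $U$ and $V$ would give a polynomial formula for an eigenvector of the general $2\times2$ matrix, and no such formula exists. The limit spaces in this argument are counterparts of the $110$ and $101$ spaces of \cite{CHL23}, but we do not have to list them.

For Leitner's tensor, the unbounded part of the extension has a simple normal form. After rescaling, the sequence converges to a point of a variety of dimension at least $161$, and the tangent space there has dimension at most $158$. Arguments with small tangent spaces go back to Iarrobino and Emsalem \cite{IE78}. They are applied to commuting matrices in \cite{JS22}, and the tests of \cite{Man26} are dimension counts in the same spirit. Our equations are variants of the commutativity and $\mathrm{End}$-closed conditions discussed in \cite{LM17}.

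For the sum of two $3\times3\times3$ tensors, the identity factors a $6\times6$ commutator into two square matrices. The classes of the factors in $\pi_3(\GL_6(\CC))=\ZZ$ would express $3$ as a sum of two integers of absolute value at most $1$.

For other cases in which border rank is additive see \cite{BPR20,Li26}. A different nonlinear method for lower bounds is developed in \cite{DM26}.

\section{Background and notation}

\subsection{Notation}

We view a tensor in $A\otimes\CC^n\otimes\CC^n$ as a linear map $T\colon A^\vee\to\Mat_n$. Sequences are indexed by $\nu$. We usually omit this index, and we pass to subsequences without comment. Thus every sequence of subspaces of a finite-dimensional space has a limit in a Grassmannian. Every sequence of nonzero vectors $z$ has a \emph{normalized limit} $\lim z/\|z\|$, which is nonzero. This applies in particular to polynomial maps of bounded degree.

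\subsection{Commuting extensions}

The following lemma is Strassen's construction.

\begin{lemma}\label{lem:ext}
Let $T\colon A^\vee\to\Mat_n$ have border rank at most $r$, where $r>n$, and let $0\ne a_0\in A^\vee$. There are tensors $T_\nu\to T$ with $T_\nu(a_0)$ invertible and, for each $\nu$, a linear map
\[
D(a)=\begin{pmatrix}X(a)&U(a)\\V(a)&w(a)\end{pmatrix},\qquad X(a)=T_\nu(a_0)^{-1}T_\nu(a),
\]
from $A^\vee$ to an algebra $\cA\subseteq\Mat_r$ conjugate to the algebra of diagonal matrices. In particular,
\begin{equation}\label{eq:comm}
[X(a'),X(a)]=U(a)V(a')-U(a')V(a).
\end{equation}
If $T(a_0)=I$, then $X\to T$.
\end{lemma}

\begin{proof}
Choose $T_\nu\to T$ of rank at most $r$. Write $T_\nu(a)=P\Delta(a)Q$, where $\Delta(a)$ is a diagonal $r\times r$ matrix depending linearly on $a$. After a small perturbation, $\Delta(a_0)$ and $T_\nu(a_0)$ are invertible. Put $P'=T_\nu(a_0)^{-1}P\Delta(a_0)$, so that $P'Q=I$. Let $D(a)$ be the matrix of $\Delta(a_0)^{-1}\Delta(a)$ in a basis consisting of the columns of $Q$ followed by a basis of $\ker P'$. Its upper left block is $P'\Delta(a_0)^{-1}\Delta(a)Q=X(a)$. Equation \eqref{eq:comm} is the upper left block of $[D(a),D(a')]=0$.
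\end{proof}

\section{The Sch\"onhage triple sum}

Let $\g=\g_1\oplus\g_2$, with $\g_i=\mathfrak{sl}_2$, act block diagonally on $\CC^4=\CC^2\oplus\CC^2$. For a row vector $b=(b_1,b_2)$ and a column vector $c=(c_1,c_2)$, define $\Omega(b,c)\in\Lambda^2\g^\vee$ by
\[
\Omega(b,c)(a,a')=b[a,a']c.
\]

\begin{proposition}\label{prop:three}
There is no sequence of linear maps $u_j,v_j\colon\CC^4\to\g^\vee$, $j=1,2,3$, such that
\begin{equation}\label{eq:three}
\sum_{j=1}^3u_j(b)\wedge v_j(c)\longrightarrow\Omega(b,c)\qquad\text{for all }b,c.
\end{equation}
\end{proposition}

Suppose that there is one. After a small perturbation, the $u_j$ and $v_j$ are general for each $\nu$. Let
\[
F=\lim\langle u_1,u_2,u_3\rangle,\qquad F'=\lim\langle v_1,v_2,v_3\rangle.
\]
These are three-dimensional spaces of linear maps $\CC^4\to\g^\vee$. Transposition exchanges the roles of the $u_j$ and the $v_j$, so the next lemma holds for $F'$ too.

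\begin{lemma}\label{lem:F}
There is an $i\in\{1,2\}$ such that every $f\in F$ takes values in $\g_i^\vee$. Moreover, for general $a\in\g$ the map $F\to(\CC^4)^\vee$, $f\mapsto f(\cdot)(a)$, has rank at least two.
\end{lemma}

\begin{proof}
Let $\eta_i(b)\in\g_i^\vee$ send $a_i$ to the determinant of the matrix with rows $b_i$ and $b_ia_i$. If $b_i=(s,t)$ and $a_i=\left(\begin{smallmatrix}z_0&z_1\\z_2&-z_0\end{smallmatrix}\right)$, then
\[
\eta_i(b)=s^2z_1-2stz_0-t^2z_2.
\]
The coefficients are quadrics with no common factor. Hence a linear map $f_i\colon\CC^4\to\g_i^\vee$ with $f_i\wedge\eta_i=0$ is zero.

If $b_i\ne0$ and $c$ ranges over the $i$-th summand, then $\Omega(b,c)$ ranges over $\eta_i(b)\wedge\g_i^\vee$. By $\mathrm{SL}_2$-equivariance it suffices to check this for $b_i=(1,0)$. There $\eta_i=z_1$, and the first row of the commutator is $(z_1\wedge z_2,\,2z_0\wedge z_1)$.

Let $\omega$ be the normalized limit of the cubic maps $b\mapsto u_1(b)\wedge u_2(b)\wedge u_3(b)$. By \eqref{eq:three} we have $\omega(b)\wedge\Omega(b,c)=0$, so $\omega\wedge\eta_i\wedge\g_i^\vee=0$ for $i=1,2$. Decomposing $\omega$ in $\bigoplus_p\Lambda^p\g_1^\vee\otimes\Lambda^{3-p}\g_2^\vee$, we obtain
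\[
\omega=\eta_1\wedge\mu_2+\eta_2\wedge\mu_1,\qquad\mu_i(b)\in\Lambda^2\g_i^\vee.
\]
The $\mu_i$ are polynomial, because the coefficients of each $\eta_i$ have no common factor. Thus they are linear in $b$. Write $f\in F$ as $f_1+f_2$, with $f_i$ taking values in $\g_i^\vee$. We have $f\wedge\omega=0$, and the component of this equation in $\Lambda^2\g_1^\vee\otimes\Lambda^2\g_2^\vee$ is
\begin{equation}\label{eq:22}
(f_1\wedge\eta_1)\otimes\mu_2=-\mu_1\otimes(f_2\wedge\eta_2).
\end{equation}

Suppose that $\mu_1$ and $\mu_2$ are both nonzero. If $f\ne0$, then both sides of \eqref{eq:22} are nonzero. In particular, $f\mapsto f_1$ is injective. Every monomial on the left has degree at least two in $b_1$, and every monomial on the right has degree at least two in $b_2$. So both sides have bidegree $(2,2)$, and all four factors are bihomogeneous. It follows that $f_1$ depends only on $b_2$, and $\mu_1$ only on $b_1$.

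Let $N\subseteq\g_1^\vee$ be spanned by all values of all the $f_1$. By \eqref{eq:22}, for general $b_1$ the plane in $\g_1^\vee$ represented by $\mu_1(b_1)$ contains both $N$ and $\eta_1(b_1)$. This plane is not constant, since the values of $\eta_1$ span $\g_1^\vee$. Hence $\dim N\le1$. But then $f\mapsto f_1$ embeds $F$ in $\mathrm{Hom}(\CC^2,N)$, which has dimension at most two. This is a contradiction.

We may therefore assume that $\mu_1=0$ and $\mu_2\ne0$. Now \eqref{eq:22} gives $f_1=0$, which is the first assertion, and $f\wedge\omega=0$ becomes $f\wedge\mu_2=0$.

Suppose that the maps in the second assertion have rank at most one for all $a$. They form a linear space, so either they all vanish on one hyperplane of $F$, or their images lie in one line $\langle\ell\rangle$. The first case is impossible, as their common kernel is zero. In the second case $F=\ell\otimes\g_2^\vee$, which contradicts $f\wedge\mu_2=0$.
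\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We may assume that the elements of $F$ take values in $\g_2^\vee$. We first show that those of $F'$ do too. Put
\[
h(a,b;a',c)=\sum_ju_j(b)(a)\,v_j(c)(a').
\]
By \eqref{eq:three}, $\|h\|$ is bounded away from zero. The normalized limit $h_0$ lies in $F\otimes F'$. For $a\in\g_2$ and $a'\in\g_1$ we have $[a,a']=0$, so \eqref{eq:three} gives $h_0(a,b;a',c)=h_0(a',b;a,c)=0$. If the elements of $F'$ took values in $\g_1^\vee$, this would force $h_0=0$. So they take values in $\g_2^\vee$.

For $a\in\g$, the equations $u_j(b)(a)=0$ form a $3\times4$ linear system in $b$. Its signed maximal minors give a solution, which is a nonzero cubic map of $a$. Scale this map to have norm one, call it $\beta_\nu$, and let $\beta=(\beta',\beta'')\colon\g\to\CC^2\oplus\CC^2$ be the limit. Define $\gamma_\nu$ and $\gamma=(\gamma',\gamma'')$ from the $v_j$ in the same way.

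We claim that $\beta'=0$. Fix a general $a\in\g$. By Lemma~\ref{lem:F} there are vectors $c^1,c^2$ such that the two functionals $f\mapsto f(c^k)(a)$ are independent on $F'$. Complete them by a third functional, and replace $v_1,v_2,v_3$ by the dual basis of their span. Change the $u_j$ contragrediently, so that the sum in \eqref{eq:three} is unchanged. Now the $v_j$ converge to a basis of $F'$, and $v_j(c^k)(a)=\delta_{jk}$ for $j=1,2,3$ and $k=1,2$. The forms $\xi_j=u_j(\beta_\nu(a))$ satisfy
\[
\xi_j(a)=0,\qquad\sum_j\xi_j\wedge v_j(c)\longrightarrow\Omega(\beta(a),c).
\]
Taking $c=c^1,c^2$ and contracting with $a$, we see that $\xi_1$ and $\xi_2$ converge. So the first two terms of the sum converge to elements of $\g^\vee\wedge\g_2^\vee$, and the third term has a limit $\theta(c)$.

If $\xi_3$ is bounded, then $\theta(c)\in\g^\vee\wedge\g_2^\vee$ as well. If $\|\xi_3\|\to\infty$, let $\xi$ be its normalized limit. Then $\xi\wedge\lim v_3(c)=0$ for all $c$, so $\xi\in\g_2^\vee$. Also $\xi\wedge\theta(c)=0$, so $\xi$ divides $\theta(c)$. In both cases $\Omega(\beta(a),c)$ lies in $\g^\vee\wedge\g_2^\vee$, and therefore vanishes on $\g_1\times\g_1$. Since $[\g_1,\g_1]=\g_1$, this gives $\beta'(a)=0$ and proves the claim. By symmetry $\gamma'=0$.

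Thus $\beta''$ and $\gamma''$ are nonzero. Substitute $b=\beta_\nu(a)$ and $c=\gamma_\nu(a)$ in \eqref{eq:three} and contract with $a=(a_1,a_2)$. The left hand side vanishes, so
\[
0=\beta''(a)[a_2,a']\gamma''(a)=\operatorname{tr}\big([\gamma''(a)\beta''(a),a_2]\,a'\big)\qquad\text{for all }a'\in\mathfrak{sl}_2.
\]
Hence $a_2$ commutes with $\gamma''(a)\beta''(a)$. For general $a$ this matrix has rank one, so $\gamma''(a)$ is an eigenvector of $a_2$. The eigenvalue is a rational function of $a$ whose square is $-\det a_2=z_0^2+z_1z_2$. This polynomial is irreducible, a contradiction.
\end{proof}

\begin{theorem}\label{thm:scho}
For every $m\ge1$, the tensor $T=M_{\langle1,1,m\rangle}\oplus M_{\langle2,2,1\rangle}\oplus M_{\langle2,2,1\rangle}$ has border rank $m+8$.
\end{theorem}

\begin{proof}
The slices of $T$ are the matrices $\diag(a_1,a_2,\lambda I_m)$ with $a_1,a_2\in\Mat_2$ and $\lambda\in\CC$. Counting entries gives $\brk(T)\le m+8$. If $\brk(T)\le m+7$, apply Lemma~\ref{lem:ext} with $n=m+4$, $r=n+3$ and $T(a_0)=I$. Extend $b$ and $c$ by $m$ zeros, and for $a\in\g$ put
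\[
u_j(b)(a)=(bU(a))_j,\qquad v_j(c)(a)=-(V(a)c)_j.
\]
Then \eqref{eq:comm} gives \eqref{eq:three}, contradicting Proposition~\ref{prop:three}.
\end{proof}

\section{The Kronecker product of Leitner's tensor with \texorpdfstring{$W$}{W}}

Let $M=\CC^5\otimes\CC[t]/(t^2)$, and let $e_1,\dots,e_5$ be the standard basis of $\CC^5$. In terms of matrix units, put
\[
x=E_{13}+E_{35},\qquad y_1=E_{14},\qquad y_2=E_{24},\qquad y_3=E_{25}.
\]
The operators $x,t,y_1,y_2,y_3$ on $M$ commute, and $t^2=x^3=xy_i=y_iy_j=0$. They generate the $12$-dimensional algebra
\[
R=E\oplus\langle x^2,x^2t\rangle,\qquad\text{where }E=\langle1,x,y_1,y_2,y_3\rangle\otimes\langle1,t\rangle.
\]
After reordering one basis, $\TLeit\boxtimes W$ is the inclusion $E\to\operatorname{End}(M)=\Mat_{10}$. Put
\[
\Gamma=\{t,y_1,y_2,y_3\},\qquad\n=\langle t,xt,x^2t,y_i,ty_i\mid i=1,2,3\rangle,\qquad L=\langle1,x\rangle\oplus\n.
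\]
Then $L$ is a hyperplane in $R$, and $x^2\notin L$.

An element $f_0+tf_1\in R$, with $f_0,f_1\in\Mat_5$, has rank at least $2\operatorname{rank}f_0$. So the rank one elements of $R$ are of the form $tf_1$. In such an $f_1$ the coefficients of $1$ and $x$ must vanish. Hence every rank one element of $R$ lies in $L$ and has image in $t\langle e_1,e_2\rangle$.

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
If $\brk(\TLeit\boxtimes W)\le11$, then there is a sequence of simultaneously diagonalizable quintuples of $11\times11$ matrices
\begin{equation}\label{eq:normal}
D_x=\begin{pmatrix}X_x&u/\delta\\v&w\end{pmatrix},\qquad D_g=\begin{pmatrix}X_g&p_g\\\delta q_g&0\end{pmatrix}\quad(g\in\Gamma)
\end{equation}
with $(\delta,X_x,u,v)\to(0,x,u_0,v_0)$ and $(X_g,p_g,q_g)\to(g,0,0)$, where $u_0v_0$ is a rank one element of $R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ext} with $A^\vee=E$, $a_0=1$ and $r=11$. Let $L'$ be the limit of the spaces of upper left blocks of the algebras $\cA$. Then $E\subseteq L'$ and $\dim L'\le11$.

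Give $E$ the Hermitian metric in which the monomials are orthonormal. Choose a unit vector $a_*$ maximizing $\|U(a_*)\|$, and let $H=a_*^\perp$. Then $U(h)\perp U(a_*)$ for $h\in H$. For a bounded sequence $h\in H$, equation \eqref{eq:comm} gives $U(a_*)V(h)-U(h)V(a_*)\to0$. The two terms are orthogonal, so
\begin{equation}\label{eq:small}
U(a_*)V(h)\to0,\qquad U(h)V(a_*)\to0.
\end{equation}
By the choice of $a_*$, also $U(a)V(h)\to0$ for every $a\in E$. The upper left block of $D(a)D(h)$ is $X(a)X(h)+U(a)V(h)$. Therefore $E\cdot H_0\subseteq L'$, where $H_0=\lim H$.

If some $h\in H_0$ had a nonzero coefficient of $x$, then $xh$ and $xth$ would span $R/E$, and $\dim L'\ge12$. So $H_0=x^\perp$, and we may assume that $a_*\to x$. Also $x\cdot xt\in L'$, so $L'=L$.

The upper left block of $D(a_*)^2$ is $X(a_*)^2+U(a_*)V(a_*)$. If $U(a_*)V(a_*)$ had a finite limit $Z$, then $x^2+Z\in L$. But $Z$ would be an element of $R$ of rank at most one, so $Z\in L$ and $x^2\in L$, which is false. Hence $\delta=(\|U(a_*)\|\|V(a_*)\|)^{-1}\to0$.

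After conjugating by a matrix $\diag(I_{10},\lambda)$, we have $U(a_*)=u/\delta$ and $V(a_*)=v$ with unit vectors $u\to u_0$ and $v\to v_0$. Put $D_x=D(a_*)$. The upper left block of $\delta D_x^2$ tends to $u_0v_0$, so $u_0v_0\in L$. In particular, $u_0\in t\langle e_1,e_2\rangle$.

For $g\in\Gamma$, choose $h\in H$ tending to $g$, and put $D_g=D(h)-w(h)I$. Then $p_g,q_g\to0$ by \eqref{eq:small}. The upper right block of $[D(h),D_x]=0$ reads
\[
X(h)u+\delta wp_g=\delta X_xp_g+w(h)u.
\]
Take the inner product with $u$. Since $p_g\perp u$ and $gu_0=0$, we get $w(h)\to0$. So $X_g\to g$.
\end{proof}

\subsection{The dimension count}

\begin{theorem}\label{thm:leit}
$\brk(\TLeit\boxtimes W)=12$.
\end{theorem}

\begin{proof}
The upper bound follows from $\brk(W)=2$ and $\brk(\TLeit)=6$ \cite[Proposition~5.1]{LM17}. Suppose that the border rank is at most $11$.

Consider all points $(\delta,X_x,u,v,(X_g,p_g,q_g)_{g\in\Gamma})$ with $\delta\ne0$ such that the matrices \eqref{eq:normal} are simultaneously diagonalizable for some $w$. Let $Y$ be the Zariski closure of this set. The simultaneously diagonalizable quintuples in $\Mat_{11}$ form an irreducible set of dimension $(121-11)+5\cdot11=165$. Subtracting scalar matrices to make four corner entries zero lowers the dimension by $4$. The parameter $\delta$ adds $1$, and forgetting $w$ loses at most $1$. So $Y$ is irreducible and $\dim Y\ge161$.

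Let $o\in Y$ be the limit point from Lemma~\ref{lem:normal}. We obtain a contradiction by showing that the Zariski tangent space $T_oY$ has dimension at most $158$. A dot denotes the derivative along a vector of $T_oY$.

\smallskip
\emph{Step 1: equations of $Y$.} Since the matrices \eqref{eq:normal} commute, for $g,g'\in\Gamma$ we have
\begin{gather}
[X_g,X_{g'}]=\delta(p_{g'}q_g-p_gq_{g'}),\qquad[X_g,X_x]=uq_g-p_gv,\label{eq:XX}\\
X_gp_{g'}=X_{g'}p_g,\qquad q_gX_{g'}=q_{g'}X_g.\label{eq:Xp}
\end{gather}
For $D=\left(\begin{smallmatrix}X&p\\\delta q&*\end{smallmatrix}\right)$ put $\tau(D)=(X,p,q)$. Define $D_{tg}=D_tD_g$ for $g\in\Gamma$. Define $D_{xm}=D_xD_m-(vp_m)I$, first for $m\in\Gamma$ and then for $m=xt$, where we write $\tau(D_m)=(X_m,p_m,q_m)$. The corner entry of each $D_{xm}$ is zero. Block multiplication, together with $D_xD_m=D_mD_x$, gives
\begin{align*}
\tau(D_{tg})&=(X_tX_g+\delta p_tq_g,\ X_tp_g,\ q_tX_g),\\
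\tau(D_{xm})&=(X_xX_m+uq_m-(vp_m)I,\ X_xp_m,\ q_mX_x).
\end{align*}
So for each monomial $m\ne x$ considered here, $\tau(D_m)$ is a polynomial function on $Y$ with value $(m,0,0)$ at $o$.

All these matrices lie in an algebra of dimension $11$, so any twelve of them are linearly dependent. Let $m$ run through the nine monomials spanning $\n$, and let $f\in\{t^2,xy_1,xy_2,xy_3\}$. The twelve triples $\tau(I)$, $\tau(\delta D_x)$, $\tau(D_m)$, $\tau(D_f)$ are then dependent on all of $Y$. At $o$ the first eleven are $(1,0,0)$, $(0,u_0,v_0)$, $(m,0,0)$, which are independent, and the last one is zero. Differentiating their exterior product, we get
\begin{equation}\label{eq:closed}
\dot X_f\in\CC\cdot1\oplus\n,\qquad(\dot p_f,\dot q_f)=\kappa_f(u_0,v_0)\quad\text{for some }\kappa_f\in\CC.
\end{equation}
The upper left blocks of $I$, $D_x$, $D_m$, $\delta D_x^2$ show in the same way that
\begin{equation}\label{eq:square}
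I,\ X_x,\ (X_m)_m,\ uv+\delta X_x^2\quad\text{are dependent on }Y.
\end{equation}

\smallskip
\emph{Step 2: the vectors $(\dot p_g,\dot q_g)_{g\in\Gamma}$ span at most $26$ dimensions.} Impose the four linear conditions $\kappa_f=0$. Then \eqref{eq:closed} and \eqref{eq:Xp} give
\[
t\dot p_t=0,\qquad x\dot p_{y_i}=0,\qquad t\dot p_{y_i}=y_i\dot p_t,\qquad y_i\dot p_{y_j}=y_j\dot p_{y_i}.
\]
By the first and third equations, $\dot p_t=tb$ and $\dot p_{y_i}=y_ib+td_i$ with $b,d_i\in\CC^5$. The second gives $d_i\in\langle e_1,e_2,e_4\rangle$. The fourth, for $(i,j)=(1,2)$ and $(1,3)$, then gives $d_i\in\langle e_1,e_2\rangle$. This leaves $5+6=11$ parameters for the $\dot p_g$.

Transposition, followed by reversal of the bases $e_1,\dots,e_5$ and $1,t$, fixes $x,t,y_2$ and exchanges $y_1$ with $y_3$. So the same count holds for the $\dot q_g$. The total is at most $4+11+11=26$.

\smallskip
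\emph{Step 3: if all $\dot p_g,\dot q_g$ vanish, the tuples $(\dot X_g)_{g\in\Gamma\cup\{x\}}$ span at most $126$ dimensions.} By \eqref{eq:XX}, the five matrices $g+\varepsilon\dot X_g$ commute modulo $\varepsilon^2$. Substituting them into a polynomial $f\in S=\CC[x,t,y_1,y_2,y_3]$ gives a matrix $f+\varepsilon\dot f$. For the four monomials $f$ in \eqref{eq:closed} we have $\dot f=\dot X_f$. Define linear maps $\ev,\varphi\colon S^2\to M$ by
\[
\ev(f_1,f_2)=f_1e_5+f_2e_4,\qquad\varphi(f_1,f_2)=\dot f_1e_5+\dot f_2e_4.
\]
The map $\ev$ is surjective, and $\varphi(gs)=\dot X_g\ev(s)+g\varphi(s)$. So $\varphi$ determines all the $\dot X_g$, and $\varphi$ is $S$-linear on $\ker\ev$. This kernel has codimension $10$, and $\varphi(1,0)=\varphi(0,1)=0$. Therefore $\varphi$ is determined by its restriction to $\ker\ev$ and by $8\cdot10=80$ further parameters.

The module $\ker\ev$ is generated by $(t^2,0)$, $(0,t^2)$ and
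\begin{align*}
r_1&=(0,x),&r_2&=(-x^2,y_1),&r_3&=(-y_3,y_2),\\
r_4&=(0,y_3),&r_5&=(y_1,0),&r_6&=(y_2,0).
\end{align*}
Indeed, these elements lie in the kernel, and
\[
(x^3,0)=y_1r_1-xr_2,\qquad(xy_3,0)=y_2r_1-xr_3,\qquad(y_3^2,0)=y_2r_4-y_3r_3.
\]
So the quotient by them is spanned over $\CC[t]/(t^2)$ by the five elements $(1,0)$, $(x,0)$, $(x^2,0)$, $(y_3,0)$, $(0,1)$.

By \eqref{eq:closed} for $f=t^2$, the values $\varphi(t^2,0)$ and $\varphi(0,t^2)$ together depend on at most $10$ parameters. Write $\varphi(r_j)=\sum_k\varphi_{jk}e_k$ with $\varphi_{jk}\in\CC[t]/(t^2)$. These coefficients make up $60$ parameters. Applying $\varphi$ to the identities on the left gives the equations on the right:
\begin{align*}
y_3r_1&=xr_4,&&\varphi_{15}=\varphi_{43}=\varphi_{45}=0,\\
y_2r_5&=y_1r_6,&&\varphi_{54}=\varphi_{64}=0,\\
y_3r_2+xy_2r_1&=y_1r_4+x^2r_3,&&\varphi_{25}=0,\quad\varphi_{44}=-\varphi_{35},\\
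y_2r_2+x^2r_6&=y_1r_3+y_3r_5,&&\varphi_{24}=\varphi_{55},\quad\varphi_{34}=\varphi_{65}.
\end{align*}
These nine equations eliminate $18$ parameters. By \eqref{eq:closed} for $f=xy_i$, the vectors $\varphi(xy_i,0)$ lie in $(\CC\cdot1\oplus\n)e_5\subseteq\langle e_2,e_5\rangle+tM$. They equal
\[
x\varphi(r_5),\qquad x\varphi(r_6),\qquad y_2\varphi(r_1)-x\varphi(r_3).
\]
Hence $\varphi_{j3}$ and $\varphi_{j5}$ are divisible by $t$ for $j=3,5,6$. None of these six coefficients was eliminated above, so we lose $6$ more parameters. The total is at most $80+10+(60-18-6)=126$.

\smallskip
\emph{Step 4: if all $\dot p_g,\dot q_g,\dot X_g$ and $\dot X_x$ vanish, the triples $(\dot\delta,\dot u,\dot v)$ span at most $6$ dimensions.} Now the first eleven matrices in \eqref{eq:square} have derivative zero, and at $o$ they form a basis of $L$. Therefore
\[
\dot uv_0+u_0\dot v+\dot\delta x^2\in L.
\]
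Since $x^2\notin L$, the pair $(\dot u,\dot v)$ determines $\dot\delta$. Moreover, $\dot uv_0+u_0\dot v$ lies in $R$, so it commutes with every $g\in\Gamma\cup\{x\}$.

Write $u_0=te$ with $e\in\langle e_1,e_2\rangle$. We have $gu_0=0$, and also $v_0g=0$ because $g$ commutes with $u_0v_0$. Thus $g\dot uv_0=u_0\dot vg$, and so $g\dot u\in\CC u_0$. For $g=t$ this gives $\dot u\in\CC e+tM$. For $g=x,y_1,y_2$ it then gives $\dot u\in\CC e+t\langle e_1,e_2,e_3\rangle$, a space of dimension $4$. If $\dot u=0$, then $\dot v$ vanishes on $\sum_ggM$, which has codimension $2$. The total is at most $6$.

\smallskip
Steps 2--4 give $\dim T_oY\le26+126+6=158<161\le\dim Y$, a contradiction.
\end{proof}

\section{The direct sum of two \texorpdfstring{$3\times3\times3$}{3x3x3} tensors}

\subsection{Degrees of matrix-valued maps}

Recall that $\pi_3(\GL_1(\CC))=0$, and that for $n\ge2$ the group $\pi_3(\GL_n(\CC))\cong\ZZ$ is generated by the inclusion of $\SU(2)\cong S^3$. So every continuous map $F\colon\SU(2)\to\GL_n(\CC)$ has a homotopy invariant \emph{degree} $\deg F\in\ZZ$, which is zero when $n=1$. The degree is additive under pointwise products and block sums. Block elimination does not change it, because unipotent block triangular maps are null-homotopic. The map $g\mapsto g^{-1}$ has degree $-1$. The map $g\mapsto(g^{\mathsf T})^{-1}$ has degree $1$, since on $\SU(2)$ it is conjugation by a constant matrix.

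\begin{lemma}\label{lem:degree}
Let $F_\nu\colon\Mat_2\to\Mat_n$ be affine maps, and let $i\in\{0,1\}$. Suppose that scalar multiples $f_\nu$ of the polynomials $\det F_\nu(g)$ converge to $(\det g)^i$. Then for large $\nu$ the restriction of $F_\nu$ to $\SU(2)$ has degree $-1$, $0$ or $1$.
\end{lemma}

\begin{proof}
If $i=0$, then $F$ is invertible on the convex hull of $\SU(2)$, so the degree is zero.

Let $i=1$. The determinant is a nondegenerate quadratic form on $\Mat_2$, so $f$ has a critical point $z\to0$. The polynomial $y\mapsto f(z+y)-f(z)$ has no constant or linear term and tends to $\det y$. Hence
\[
f(z+\rho g)=f(z)+\rho^2(1+o(1))
\]
uniformly for $g\in\SU(2)$ and complex $\rho$ with $|\rho|\le1$. Fix a large $\nu$. Choose $\zeta$ with $|\zeta|=1$ such that $\zeta^{-2}f(z)$ is real and nonnegative. Then $\zeta^{-2}f(z+s\zeta g)$ has positive real part for $0<s\le1$. So we can rotate $\SU(2)$ to $\zeta\SU(2)$, translate it by $z$, and shrink it towards $z$, all without meeting a zero of $f$. It remains to find the degree of $g\mapsto F(z+s\zeta g)$ for arbitrarily small $s>0$.

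Let $k$ be the corank of $F(z)$. Near $y=0$, constant changes of bases and block elimination turn $F(z+y)$ into the block sum of an invertible matrix and a holomorphic $k\times k$ matrix $G(y)$ with $G(0)=0$. Only $G$ contributes to the degree. If $k\le1$, the degree is therefore zero.

Suppose that $k\ge2$. The function $f$ vanishes at $z$ to order at least $k$, and its quadratic part $Q$ at $z$ is close to $\det$. So $k=2$, and $Q$ is a nonzero multiple of $\det G_1$, where $G_1\colon\Mat_2\to\Mat_2$ is the linear part of $G$. Rescaling by $(s\zeta)^{-1}$ and letting $s\to0$ shows that our degree is that of $G_1|_{\SU(2)}$. Since $Q$ is close to $\det$, we can write $Q=\det\circ\,\sigma$ with $\sigma$ a linear map close to the identity. The linear map $G_1\sigma^{-1}$ multiplies the nondegenerate form $\det$ by a nonzero constant. So it restricts to a homeomorphism of $\GL_2(\CC)$ and acts on $\pi_3$ by $\pm1$. As $\sigma|_{\SU(2)}$ has degree $1$, the degree of $G_1|_{\SU(2)}$ is $\pm1$.
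\end{proof}

\subsection{Factoring Strassen's matrix}

For square matrices $X_1,X_2,X_3$ put
\[
K(X_1,X_2,X_3)=\begin{pmatrix}0&X_3&-X_2\\-X_3&0&X_1\\X_2&-X_1&0\end{pmatrix}=\sum_{j=1}^3\epsilon(e_j)\otimes X_j,
\]
where $\epsilon(a)$ is the matrix of the bilinear form $\det(a,\cdot,\cdot)$ on $\CC^3$. For $T\colon\CC^3\to\Mat_3$ and $G\in\Mat_3$, put
\[
K_T(G)=K\big(T(Ge_1),T(Ge_2),T(Ge_3)\big).
\]
Strassen \cite{Str83} proved that every such $T$ has border rank at most $5$, with equality if and only if $K_T(I)$ is invertible. This form of his equation is due to Ottaviani \cite{Ott07}. The tensor $\Tskew$ is $\epsilon$ itself. For it, $K_T(I)$ is the operator $Z\mapsto\operatorname{tr}(Z)I-Z^{\mathsf T}$ on $\Mat_3$, which is invertible.

We have $K_T(G)=\sum_j\epsilon(G^{\mathsf T}e_j)\otimes T(e_j)$ and $G\,\epsilon(G^{\mathsf T}a)\,G^{\mathsf T}=(\det G)\,\epsilon(a)$. So for invertible $G$,
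\[
K_T(G)=(\det G)\,(G^{-1}\otimes I_3)\,K_T(I)\,\big((G^{\mathsf T})^{-1}\otimes I_3\big).
\]
For $g\in\Mat_2$ put $\hat g=\diag(g,1)$. If $K_T(I)$ is invertible, it follows that
\begin{equation}\label{eq:K}
\det K_T(\hat g)=(\det g)^3\det K_T(I),\qquad\deg\big(g\mapsto K_T(\hat g)\big)=-3+3=0.
\end{equation}

\begin{theorem}\label{thm:skew}
If $T_1,T_2\in(\CC^3)^{\otimes3}$ have border rank $5$, then $\brk(T_1\oplus T_2)=10$. In particular, $\brk(\Tskew\oplus\Tskew)=10$.
\end{theorem}

\begin{proof}
Border rank is subadditive, so it suffices to exclude $\brk(T_1\oplus T_2)\le9$. In that case, apply Lemma~\ref{lem:ext} with $A^\vee=\CC^3\oplus\CC^3$, $n=6$, $r=9$ and $a_0=(e_3,e_3)$. For $g_1,g_2\in\Mat_2$ put
\[
a=(\hat g_1e_1,\hat g_2e_1),\qquad a'=(\hat g_1e_2,\hat g_2e_2),
\]
and define two $6\times6$ matrices, both linear in $(g_1,g_2)$, by
\[
\Phi(g_1,g_2)=\begin{pmatrix}U(a)&U(a')\end{pmatrix},\qquad\Psi(g_1,g_2)=\begin{pmatrix}V(a')\\-V(a)\end{pmatrix}.
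\]
Consider the matrix
\[
K_\nu(g_1,g_2)=K\big(T_\nu(a),T_\nu(a'),T_\nu(a_0)\big)=\big(I_3\otimes T_\nu(a_0)\big)\,K\big(X(a),X(a'),I\big).
\]
Up to reordering rows and columns, it converges to $K_{T_1}(\hat g_1)\oplus K_{T_2}(\hat g_2)$. In $K(X(a),X(a'),I)$, the upper left $12\times12$ block is constant and invertible. Its Schur complement is $[X(a'),X(a)]$, which equals $\Phi\Psi$ by \eqref{eq:comm}. We compare determinants and degrees.

The product $\det\Phi\det\Psi$ is a nonzero constant multiple of $\det K_\nu$. By \eqref{eq:K}, the product of the normalized limits of $\det\Phi$ and $\det\Psi$ is a nonzero multiple of $(\det g_1)^3(\det g_2)^3$. Both limits are forms of degree $6$. By unique factorization they are, up to scalars,
\[
(\det g_1)^i(\det g_2)^{3-i}\qquad\text{and}\qquad(\det g_1)^{3-i}(\det g_2)^i
\]
for some $0\le i\le3$. After exchanging $T_1$ and $T_2$ if necessary, we have $i\le1$.

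For large $\nu$, the map $K_\nu$ is invertible on the compact set $\SU(2)\times\SU(2)$ and is homotopic there to its limit. So $\Phi$ and $\Psi$ are invertible on this set, and \eqref{eq:K} gives
\[
\deg\Phi(I,\cdot)+\deg\Psi(I,\cdot)=\deg K_\nu(I,\cdot)=0.
\]
Since $U$ is linear, $\Phi(g,g)=\Phi(I,I)(g\otimes I_3)$, and this map has degree $3$. In $\pi_3(\SU(2)\times\SU(2))$, the class of the diagonal is the sum of the classes of the two factors. Hence
\[
3=\deg\Phi(\cdot,I)+\deg\Phi(I,\cdot)=\deg\Phi(\cdot,I)-\deg\Psi(I,\cdot).
\]
Lemma~\ref{lem:degree} applies to both $\Phi(\cdot,I)$ and $\Psi(I,\cdot)$, so the right hand side is at most $2$. This is a contradiction.
\end{proof}

\end{document}
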